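\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sone}{\mathbb S^1}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\de}{\mathrm d}
\newcommand{\n}{\mathrm n}
\newcommand{\PP}{\mathfrak P}
\newcommand{\bP}{\overline{\mathfrak P}}
\newcommand{\bR}{\overline R}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[teo]{Definition}
\newtheorem{example}[teo]{Example}
\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}

\title[Index sequences of closed Lorentzian geodesics]
{The index sequences of closed geodesics\\ in stationary Lorentzian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

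\begin{abstract}
Javaloyes, de Lima and Piccione expressed the Morse indices of the iterates of a closed geodesic $\gamma$ in a stationary Lorentzian manifold through a step function $\Lambda_\gamma$ on the circle and a correction term $\epsilon_\gamma$. We compute $\epsilon_\gamma$ and all the jumps of $\Lambda_\gamma$, with no nondegeneracy or nonsingularity assumption. We also prove a converse: in each dimension, we determine exactly which pairs $(\Lambda_\gamma,\epsilon_\gamma)$ and which sequences of indices occur. This gives iteration inequalities with optimal constants. These results hold for metrics of any index $k$ with $k$ commuting timelike Killing fields. Finally, we prove two conjectures of the same authors on stationary spacetimes with a compact Cauchy surface: bumpy metrics are generic, and an infinite abelian fundamental group forces infinitely many closed geodesics.
\end{abstract}

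\maketitle
\tableofcontents

\section{Introduction}

Classical Morse theory does not apply directly to the geodesics of a Lorentzian manifold $(M,\mathfrak g)$, whose index forms are negative on subspaces of infinite dimension. A timelike Killing field $\mathcal K$ removes this obstacle. Among the loops for which $\mathfrak g(\dot\gamma,\mathcal K)$ is constant, a closed spacelike geodesic $\gamma$ is a critical point of finite index $\mu(\gamma)$, see \cite{BMP,Mas}. To count closed geodesics one must then understand the sequence $\mu(\gamma^N)$ of the indices of the iterates.

Extending the Riemannian theory of Bott \cite{Bott}, Javaloyes, de Lima and Piccione proved in \cite[Theorem 5.1]{JLP} that
\[
\mu(\gamma^N)=\epsilon_\gamma+\sum_{\rho^N=1}\Lambda_\gamma(\rho),
\]
where $\epsilon_\gamma\in\{0,1\}$ and $\Lambda_\gamma$ is a step function on the unit circle $\Sone$. They bounded the jumps of $\Lambda_\gamma$ in terms of the eigenspaces of the linearized Poincar\'e map $\PP_\gamma$. The values of the jumps were obtained only under a nondegeneracy assumption, the point $\rho=1$ was excluded for a class of \emph{singular} geodesics, and no formula was given for $\epsilon_\gamma$. Later work concerns the spectral flow of general semi-Riemannian closed geodesics. Javaloyes and Piccione \cite{JP} proved a Bott formula for it, again with upper bounds for the jumps. Hu, Portaluri and Yang \cite{HPY} proved a Bott formula for a related spectral index, and expressed that index as a Maslov-type index, which connects it with the theory of Long \cite{Long}.

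Our main result (Theorem~\ref{thm:main}) describes the objects of \cite{JLP} completely. From $\PP_\gamma$ we construct an explicit family $C_\rho$ of Hermitian forms on a finite dimensional space, and we show that
\[
\mu(\gamma^N)=1+N\big(\mu(\gamma)-1\big)+\sum_{\rho^N=1}\big[\n_-(C_\rho)-\n_-(C_1)\big],
\]
where $\n_-$ is the index. Every jump of $\Lambda_\gamma$ is computed, and $\Lambda_\gamma$ turns out to be lower semi-continuous on the whole circle, also for singular geodesics. The term $\epsilon_\gamma$ is decided by one inequality for a Jacobi field (Corollary~\ref{cor:epsilon}). It is \emph{not} determined by $\mu(\gamma)$ and the conjugacy class of $\PP_\gamma$.

The second half of the theorem is a converse. Set $d=\dim M-2\ge1$. A pair $(\Lambda,\epsilon)$, with $\epsilon\in\{0,1\}$, comes from a closed geodesic in this dimension if and only if $\Lambda$ is a nonnegative, integer valued, lower semi-continuous step function, invariant by conjugation, whose total variation is at most $2d$; the bound becomes $2d+2$ when $\epsilon=1$ and $\Lambda$ is discontinuous at $1$. Thus no further restriction on $(\Lambda_\gamma,\epsilon_\gamma)$ holds in general. The sequences $\mu(\gamma^N)$ are exactly the index sequences of closed Riemannian geodesics in dimension $d+1$, increased by $0$ or by $1$. If $\alpha_\gamma$ is the mean value of $\Lambda_\gamma$, it follows that
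\[
-d\le\mu(\gamma^N)-N\alpha_\gamma<d+1,\qquad
\mu(\gamma^{N+s})-\mu(\gamma^N)>s\,\alpha_\gamma-2d,
\]
and these constants are optimal (Proposition~\ref{prop:sharp}). The second inequality is the sharp form of the uniform linear growth proved in \cite{JLP}. All of this is done for metrics of arbitrary index $k$.

We then prove two conjectures stated in the last section of \cite{JLP}, for spacetimes with a complete timelike Killing field and a compact Cauchy surface. The first is that bumpy metrics are generic among the stationary ones (Theorem~\ref{thm:bumpy}). The semi-Riemannian bumpy metric theorem \cite{BJP} does not give this, because its perturbations need not be stationary. The second is the analogue of the theorem of Bangert and Hingston \cite{BH} on infinite abelian fundamental groups (Theorem~\ref{thm:BH}). We obtain it with the Riemannian growth rate, and we extend the existence statement to all infinite residually finite groups.

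Several of our tools are known. Eliminating the directions of the Killing fields is a linearized Routh reduction, see Bolotin and Treschev \cite{BT}, and it leads to the transversal Jacobi equation of Wilking \cite{Wil}. A correction term similar to ours appears in the comparison of fixed and free period indices by Merry and Paternain \cite{MP}. For positive definite systems, the jumps of the index function are known in terms of symplectic normal forms \cite{BTZ,Long}, and so are the sharp iteration inequalities \cite{LL}. We include a short proof of what we need from that theory, in a form which avoids normal forms.

Sections~\ref{sec:red}, \ref{sec:corr} and \ref{sec:index} deal with abstract Morse--Sturm systems. They contain, in this order, the reduction to a positive definite system, the computation of the correction terms, and the study of the index function. The geometric results are proved in Section~\ref{sec:geo}, and Section~\ref{sec:final} lists what remains open.

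\section{On the reduction of non positive definite Morse--Sturm systems}\label{sec:red}

Hermitian forms are linear in the first variable, and we write $H(x)$ for $H(x,x)$. We denote by $\n_-(H)$ and $\n_+(H)$ the index and the coindex of $H$, and by $\n_{\le0}(H)$ the sum of its index and its nullity. A form on a Hilbert space is \emph{essentially positive} if it is represented by a compact perturbation of a positive isomorphism. The standard Hermitian product is $\langle\cdot,\cdot\rangle$.

\subsection{The data}\label{sub:data}
Fix integers $d,k\ge1$, set $n=d+k$, and suppose that we are given:
\begin{itemize}
\item[(a)] a nondegenerate symmetric bilinear form $g$ of index $k$ on $\R^n$, and a linear $g$-isometry $T$;
\item[(b)] a continuous curve $R(t)$, $t\in\R$, of $g$-symmetric endomorphisms such that $R(t+1)=T^{-1}R(t)T$;
\item[(c)] real solutions $Y_1,\dots,Y_k$ of
\begin{equation}\label{eq:MS}
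V''=RV
\end{equation}
such that $TY_j(t+1)=Y_j(t)$, the matrix $\beta(t)=-\big(g(Y_i(t),Y_j(t))\big)$ is positive definite for all $t$, and $g(Y_i',Y_j)=g(Y_i,Y_j')$.
\end{itemize}
For $k=1$ the last condition is empty, and this is the setting of \cite{JLP}. (If $d=0$, all the indices below vanish.) We complexify all these objects. For $V,Z\in H^1_{\rm loc}(\R,\C^n)$ set
\begin{gather*}
(\PP V)(t)=TV(t+1),\qquad \varpi(V,Z)=g(V',Z)-g(V,Z'),\\
w(V)=\big(\varpi(V,Y_1),\dots,\varpi(V,Y_k)\big).
\end{gather*}
Let $\mathcal J$ be the space of solutions of \eqref{eq:MS}. On $\mathcal J$, the form $\varpi$ is independent of $t$, skew-Hermitian and nondegenerate. It is preserved by $\PP|_{\mathcal J}$, the \emph{Poincar\'e map}, to which all kernels and eigenvalues of $\PP$ will refer. The span $\mathcal Y$ of the $Y_j$ is isotropic and pointwise fixed by $\PP$. Its $\varpi$-orthogonal is $\mathcal J_0=\{V\in\mathcal J:w(V)=0\}$.

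The index forms are
\[
I_N(V,Z)=\int_0^N\big[g(V',Z')+g(RV,Z)\big]\,\de t,\qquad I=I_1 .
\]
Let $\mu(N)$ be the index of $I_N$ on the space of fields with $\PP^NV=V$ and $w(V)$ constant, and let $\mu_0(N)$ be its index on the subspace where $w(V)=0$. For $\rho\in\Sone$, let $\Lambda(\rho)$ be the index of $I$ on the space of fields with $\PP V=\rho V$ and $w(V)=0$. Finally set $\epsilon=\mu(1)-\mu_0(1)$. Up to a rescaling of the parameter, these are the definitions of \cite{JLP}.

\subsection{The reduced system}
Let $F_t$ be the $g$-orthogonal complement of the vectors $Y_j(t)$; the form $g$ is positive definite on $F_t$. Every field is uniquely written as $V=u+Yf$, where $u$ is a section of $F$, $f$ has values in $\C^k$, and $Yf=\sum f_jY_j$. By (c),
\begin{equation}\label{eq:w}
w(V)=w(u)-\beta f',\qquad w(u)_j=2g(u',Y_j)=-2g(u,Y_j').
\end{equation}
For sections of $F$, define
\[
Q(u,v)=I(u,v)+\int_0^1\langle\beta^{-1}w(u),w(v)\rangle\,\de t .
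\]
Let $Du$ be the component of $u'$ in $F$; this defines a metric connection. By \eqref{eq:w}, both $w(u)$ and $u'-Du$ are pointwise linear functions of $u$. Therefore
\[
Q(u,v)=\int_0^1\big[g(Du,Dv)+g(\bR u,v)\big]\,\de t
\]
for a continuous field $\bR$ of symmetric endomorphisms of $F$. In a parallel orthonormal frame, the \emph{reduced system} $D^2u=\bR u$ is a \emph{positive system of rank $d$}. By this we mean data as in (a) and (b) on $\R^d$, with $g$ Euclidean.

For the reduced system, and for any positive system, we use the following notation. The space of solutions is $\overline{\mathcal J}$ and the Poincar\'e map is $\bP$. The space of $H^1_{\rm loc}$ sections with $\PP u=\rho u$ is $\mathcal F^\rho$. The form $Q$ is essentially positive on $\mathcal F^\rho$, with kernel $\Ker(\bP-\rho)$. Its index $B(\rho)$ is the \emph{Bott function}. Multiplication by $e^{i\theta t}$ identifies $\mathcal F^\rho$ with $\mathcal F^{\rho e^{i\theta}}$, and shows that $B$ is locally constant outside the spectrum of $\bP$. Complex conjugation gives $B(\bar\rho)=B(\rho)$.

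\begin{lem}\label{lem:square}
Let $V=u+Yf$ and $Z=v+Yh$ satisfy $\PP V=\rho V$ and $\PP Z=\rho Z$. Then
\begin{equation}\label{eq:square}
I(V,Z)=Q(u,v)-\int_0^1\langle\beta^{-1}w(V),w(Z)\rangle\,\de t .
\end{equation}
The same identity holds with all integrals over $[0,N]$ if $V$ and $Z$ are fixed by $\PP^N$, and with all integrals over $\R$ if $Z$ has compact support.
\end{lem}
\begin{proof}
Since $Y_j''=RY_j$, we have
\[
g\big(V',(Yh)'\big)+g(RV,Yh)=\langle w(V),h'\rangle+\tfrac{\de}{\de t}\,g(V,Y'h).
\]
In each of the three cases the last term integrates to zero. Applying this to $I(V,Yh)$ and to $I(v,Yf)$ we get
\[
I(V,Z)=I(u,v)+\int\big[\langle f',w(v)\rangle+\langle w(V),h'\rangle\big]\,\de t .
\]
Now substitute $f'=\beta^{-1}(w(u)-w(V))$ and $h'=\beta^{-1}(w(v)-w(Z))$.
\end{proof}

\begin{cor}\label{cor:solutions}
The field $V=u+Yf$ solves \eqref{eq:MS} if and only if $w(V)$ is a constant $c$ and
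\begin{equation}\label{eq:weak}
Q(u,v)=\int\langle c,\beta^{-1}w(v)\rangle\,\de t
\end{equation}
for all compactly supported sections $v$ of $F$, the integrals being over $\R$. The map $V\mapsto u$ induces an isomorphism $\mathcal J_0/\mathcal Y\to\overline{\mathcal J}$ which preserves $\varpi$ and carries $\PP$ to $\bP$. The spectrum of $\PP$ is the union of $\{1\}$ and the spectrum of $\bP$.
\end{cor}
\begin{proof}
For the first claim, take $Z=Yh$ and $Z=v$ in Lemma~\ref{lem:square}. The case $c=0$ gives the isomorphism, because $u$ then determines $f$ up to a constant. It preserves $\varpi$ because
\[
\varpi(V,Z)=g(Du,v)-g(u,Dv)+\langle w(V),h\rangle-\langle f,w(Z)\rangle .
\]
Finally, $\PP$ induces the identity on $\mathcal Y$ and on $\mathcal J/\mathcal J_0$.
\end{proof}

\subsection{A Fourier theorem with two correction terms}
For $u\in\mathcal F^1$ set
\[
b=\int_0^1\beta^{-1}\,\de t,\qquad \ell(u)=\int_0^1\beta^{-1}w(u)\,\de t,\qquad
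Q_*(u)=Q(u)-\langle b^{-1}\ell(u),\ell(u)\rangle,
\]
and define
\[
\delta^+=\n_-(Q_*)-B(1),\qquad \delta^-=B(1)-\n_-(Q|_{\Ker\ell}).
\]
We have $Q_*\le Q$, and the two forms agree on $\Ker\ell$, whose codimension is at most $k$. Hence
\begin{equation}\label{eq:range}
\delta^\pm\ge0,\qquad \delta^++\delta^-\le k,\qquad \delta^-\le B(1).
\end{equation}

\begin{prop}\label{prop:fourier}
We have $\Lambda(\rho)=B(\rho)$ for $\rho\ne1$, $\Lambda(1)=B(1)-\delta^-$, and
\[
\mu(N)=\delta^++\sum_{\rho^N=1}B(\rho),\qquad
\mu_0(N)=-\delta^-+\sum_{\rho^N=1}B(\rho).
\]
In particular, $\epsilon=\delta^++\delta^-$.
\end{prop}
\begin{proof}
If $\rho\ne1$ and $u\in\mathcal F^\rho$, the equation $f'=\beta^{-1}w(u)$ has exactly one solution with $f(t+1)=\rho f(t)$. Thus \eqref{eq:square} gives $\Lambda(\rho)=B(\rho)$.

A section $u$ fixed by $\PP^N$ is uniquely a sum $\sum_{\rho^N=1}u_\rho$ with $u_\rho\in\mathcal F^\rho$. Since $\sum_{j=0}^{N-1}\rho^j=0$ for every $N$-th root of unity $\rho\ne1$, the form $Q$, integrated over $[0,N]$, takes the value $N\sum Q(u_\rho)$ on $u$. For the same reason $\int_0^N\beta^{-1}w(u)=N\ell(u_1)$. By \eqref{eq:w}, there is an $N$-periodic $f$ with $w(u+Yf)=c$ if and only if $bc=\ell(u_1)$. This $f$ is unique up to a constant, and Lemma~\ref{lem:square} gives
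\[
\tfrac1N I_N(u+Yf)=Q_*(u_1)+\sum_{\rho\ne1}Q(u_\rho).
\]
Moreover $c=0$ exactly when $u_1\in\Ker\ell$. The formulas follow, and $\Lambda(1)=\mu_0(1)$.
\end{proof}

\section{On the correction terms}\label{sec:corr}

The following lemma is a version of a known formula, see \cite[Section 3]{BMP}.

\begin{lem}\label{lem:restr}
Let $H$ be an essentially positive Hermitian form, let $W$ be a closed subspace of finite codimension, and let $W'$ be its $H$-orthogonal. Then
\[
\n_-(H)=\n_-(H|_W)+\n_{\le0}\big(H|_{W'/\Ker H}\big).
\]
\end{lem}
\begin{proof}
After dividing by $\Ker H$ we may assume that $H$ is nondegenerate, so that $W''=W$ and $\dim W'=\operatorname{codim}W$. Set $W_0=W\cap W'$, and write $W=W_0\oplus W_1$ and $W'=W_0\oplus W_2$, with $W_1$ closed. The spaces $W_1$ and $W_2$ are nondegenerate and orthogonal. The orthogonal of their sum is nondegenerate, has dimension $2\dim W_0$, and contains the isotropic subspace $W_0$. Hence its index is $\dim W_0$.
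\end{proof}

Consider the space and the form
\[
\mathcal Z=\{Z\in\mathcal J:(\PP-1)Z\in\mathcal Y\},\qquad
\chi(Z_1,Z_2)=\varpi\big((\PP-1)Z_1,Z_2\big).
\]
Since $\PP$ preserves $\varpi$ and $\mathcal Y$ is isotropic, $\chi$ is Hermitian on $\mathcal Z$. We regard it as a form on $\mathcal Z/\Ker(\PP-1)$, a space of dimension at most $k$.

\begin{prop}\label{prop:deltaplus}
$\delta^+=\n_{\le0}(\chi)$, and $\dim\Ker(\PP-1)=k+\dim\Ker Q_*$.
\end{prop}
\begin{proof}
On $\mathcal F^1\oplus\C^k$ consider the essentially positive form
\[
H\big((u,c),(v,e)\big)=Q(u,v)-\langle c,\ell(v)\rangle-\langle\ell(u)-bc,e\rangle .
\]
Completing the square in $c$ shows that $H$ has the same index and nullity as $Q_*$. The orthogonal $W'$ of $W=\mathcal F^1\oplus0$ consists of the pairs $(u,c)$ that satisfy \eqref{eq:weak}. A solution $Z=u+Yf$ belongs to $\mathcal Z$ if and only if $u\in\mathcal F^1$, and in this case \eqref{eq:w} gives
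\begin{equation}\label{eq:eta}
(\PP-1)Z=Y\eta,\qquad \eta=\ell(u)-b\,w(Z).
\end{equation}
By Corollary~\ref{cor:solutions}, $Z\mapsto(u,w(Z))$ maps $\mathcal Z$ onto $W'$, with kernel $\mathcal Y$. The image of $Z$ lies in $\Ker H$ if and only if $\eta=0$, and
\[
H\big(u,w(Z)\big)=-\langle\eta,w(Z)\rangle=\chi(Z),
\]
where the left side is the quadratic form $H$ at the pair $(u,w(Z))$. Lemma~\ref{lem:restr} concludes the proof.
\end{proof}

For $k=1$, the solution $Y=Y_1$ is called \emph{singular} in \cite{JLP} if $Y'$ is everywhere proportional to $Y$. By \eqref{eq:w}, this is equivalent to $\ell=0$.

\begin{cor}\label{cor:epsilon}
Let $k=1$. If no solution $Z$ satisfies $\PP Z=Z+Y$, then $\delta^+=\delta^-=0$. If there is such a solution, then $c=\varpi(Z,Y)$ is real and independent of $Z$, and
\[
\delta^+=1\iff c\ge0,\qquad
\delta^-=1\iff Y\text{ is not singular and }-1/b\le c<0 .
\]
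Hence $\epsilon=1$ if and only if $Y$ is not singular and there is a solution $Z$ with
\begin{equation}\label{eq:crit}
\PP Z=Z+Y,\qquad g(Z',Y)-g(Z,Y')\ge\Big(\int_0^1\frac{\de t}{g(Y,Y)}\Big)^{-1}.
\end{equation}
\end{cor}
\begin{proof}
The space $\mathcal Z/\Ker(\PP-1)$ is zero in the first case. In the second it is spanned by $Z$, and $\chi(Z)=-\bar c$. This proves the claims on $c$ and $\delta^+$. If $\ell=0$, then $\delta^\pm=0$ by definition.

Let $\ell\ne0$. By Lemma~\ref{lem:restr}, applied to $Q$ and $\Ker\ell$, we have $\delta^-=1$ if and only if some $u\in\mathcal F^1$ satisfies $Q(\cdot,u)=\ell$ and $Q(u)\le0$. By \eqref{eq:weak} and \eqref{eq:eta}, this means that some $Z_0\in\mathcal Z$ has $w(Z_0)=1$ and $\eta=Q(u)-b\le-b$. Setting $Z=Z_0/\eta$, the condition becomes $-1/b\le c<0$.
\end{proof}

\section{On the index function}\label{sec:index}

\subsection{A pencil of Hermitian forms}
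Let $P$ be an isometry of a nondegenerate skew-Hermitian form $\varpi$ on a finite dimensional complex space, and let $G=i\varpi$ be the Krein form. Fix $\sigma\in\Sone$ outside the spectrum of $P$, and set $\Gamma(z)=i(\sigma+z)/(\sigma-z)$. Then $\Gamma(\sigma e^{i\theta})=-\cot(\theta/2)$ increases from $-\infty$ to $+\infty$ for $0<\theta<2\pi$. The $G$-adjoint of $P$ is $P^{-1}$, so $\Gamma(P)$ is $G$-self-adjoint. For $\rho\in\Sone\setminus\{\sigma\}$ we thus have a Hermitian form
\begin{equation}\label{eq:pencil}
C_\rho=G(A_\rho\,\cdot,\cdot),\qquad
A_\rho=\Gamma(P)-\Gamma(\rho)=\frac{2i\sigma}{\sigma-\rho}\,(\sigma-P)^{-1}(P-\rho),
\end{equation}
whose kernel is $\Ker(P-\rho)$. Let $X_\rho$ be the generalized eigenspace of $P$ at $\rho$. For a function $\Phi$ on the circle we write $\Phi(\rho^\pm)=\lim_{\theta\to0^+}\Phi(\rho e^{\pm i\theta})$.

\begin{lem}\label{lem:jump}
The function $\Phi(\rho)=\n_-(C_\rho)$ is lower semi-continuous, and
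\begin{equation}\label{eq:S}
\Phi(\rho^\pm)-\Phi(\rho)=S^\pm(\rho):=\n_\pm(G|_{X_\rho})-\n_-(C_\rho|_{X_\rho}).
\end{equation}
\end{lem}
\begin{proof}
The index of a continuous family of forms is lower semi-continuous. The space $X_\rho$ is $G$-nondegenerate, and its $G$-orthogonal is the sum of the other generalized eigenspaces. This splitting is orthogonal for every $C_z$, and on the second summand $C_z$ is nondegenerate for $z$ near $\rho$. On $X_\rho$ we have $C_z=G((A_\rho-s)\cdot,\cdot)$, where $s=\Gamma(z)-\Gamma(\rho)$ and $A_\rho$ is nilpotent. If $s\ne0$, the forms $G((tA_\rho-s)\cdot,\cdot)$, $0\le t\le1$, are all nondegenerate. So $C_z$ has the same index as $-sG$ on $X_\rho$.
\end{proof}

From now on $C_\rho$ and $S^\pm(\rho)$ refer to $P=\PP$, and $\overline C_\rho$ is the pencil of $\bP$. On $\overline{\mathcal J}$ the form $G$ has index and coindex $d$, because complex conjugation reverses its sign.

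\begin{prop}\label{prop:B}
For every positive system of rank $d$ and every $\rho\ne\sigma$,
\[
B(\rho)=B(\sigma)-d+\n_-(\overline C_\rho).
\]
\end{prop}
\begin{proof}
Replace $\bR$ by $\bR+\lambda$ and identify solutions with their initial data. This gives $P_\lambda$, $B_\lambda$ and $\overline C_{\rho,\lambda}$. We let $\lambda$ range in an interval around $0$ on which $\sigma$ is never an eigenvalue of $P_\lambda$. A dot denotes $\partial/\partial\lambda$.

If $u$ is the solution with initial data $x\ne0$, then $\frac{\de}{\de t}\varpi(\dot u,u)=|u|^2$. Hence $\varpi(\dot P_\lambda x,P_\lambda x)=\int_0^1|u|^2$. The derivative of $\Gamma(P_\lambda)$ is $2i\sigma(\sigma-P_\lambda)^{-1}\dot P_\lambda(\sigma-P_\lambda)^{-1}$. If $P_\lambda x=\rho x$, then $G(P_\lambda\,\cdot,x)=\rho\,G(\cdot,x)$, and therefore
\[
\frac{\partial}{\partial\lambda}\overline C_{\rho,\lambda}(x)
=\frac{2i\sigma\rho}{(\sigma-\rho)^2}\,G(\dot P_\lambda x,P_\lambda x)
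=\frac{2}{|\sigma-\rho|^2}\int_0^1|u|^2\,\de t>0 .
\]
So, for fixed $\rho$, the function $\lambda\mapsto\n_-(\overline C_{\rho,\lambda})$ is right continuous, and at each $\lambda$ it drops by $\dim\Ker(P_\lambda-\rho)$. The same is true of $B_\lambda(\rho)$, which counts the eigenvalues of $-D^2+\bR$ on $\mathcal F^\rho$ that are smaller than $-\lambda$. Hence the difference $B_\lambda(\rho)-\n_-(\overline C_{\rho,\lambda})$ is independent of $\lambda$.

Given $\rho_0\neq\sigma$, we can choose $\lambda$ so that $\rho_0$ is not an eigenvalue of $P_\lambda$. Then both terms are constant near $\rho_0$. The difference is therefore constant on $\Sone\setminus\{\sigma\}$. As $\rho$ tends to $\sigma$ from either side, $\overline C_\rho/|\Gamma(\rho)|$ tends to $\pm G$, so the constant is $B(\sigma)-d$.
\end{proof}

\begin{prop}\label{prop:compare}
If $\sigma$ is not an eigenvalue of $\PP$, then
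\[
\n_-(C_1)=\n_-(\overline C_1)+\delta^+,\qquad
\n_-(C_\rho)=\n_-(\overline C_\rho)+k\quad\text{for }\rho\ne1,\sigma .
\]
\end{prop}
\begin{proof}
We apply Lemma~\ref{lem:restr} to $C_\rho$ and $W=\mathcal J_0$. By Corollary~\ref{cor:solutions}, $C_\rho|_W$ is the pull-back of $\overline C_\rho$. The orthogonal of $W$ is $W'=A_\rho^{-1}(\mathcal Y)=(\PP-\rho)^{-1}(\mathcal Y)$.

If $\rho\ne1$, then $W'=\mathcal Y\oplus\Ker C_\rho$ and $C_\rho$ vanishes on $W'$, so the last term in Lemma~\ref{lem:restr} is $k$. If $\rho=1$, then $W'=\mathcal Z$, and \eqref{eq:pencil} gives $C_1=2|\sigma-1|^{-2}\chi$ on $\mathcal Z$. The last term is then $\delta^+$, by Proposition~\ref{prop:deltaplus}.
\end{proof}

\subsection{Systems with prescribed Bott function}

\begin{defin}
A function $\Phi:\Sone\to\{0,1,2,\dots\}$ is \emph{admissible} if it has finitely many discontinuities, is lower semi-continuous, and satisfies $\Phi(\bar\rho)=\Phi(\rho)$. We set $\mathrm v(\Phi)=\sum_\rho\big[\Phi(\rho^+)-\Phi(\rho)\big]$. This is half of the total variation of $\Phi$.
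\end{defin}

Let $\Phi$ be admissible, with minimum $m$. The components of the sets $\{\Phi>j\}$, for integers $j\ge m$, are open arcs; the complement of a point counts as an arc. Exactly $\Phi(\rho^+)-\Phi(\rho)$ of them begin at $\rho$. Hence
\begin{equation}\label{eq:arcs}
\Phi=m+\mathbf 1_{\mathcal A_1}+\dots+\mathbf 1_{\mathcal A_r},\qquad r=\mathrm v(\Phi),
\end{equation}
where the arcs that are not centered at $\pm1$ come in conjugate pairs.

\begin{prop}\label{prop:realB}
A function is the Bott function of a positive system of rank $d$ if and only if it is admissible and has $\mathrm v\le d$. The system can be chosen with smooth coefficients.
\end{prop}
\begin{proof}
A Bott function is admissible by Proposition~\ref{prop:B} and Lemma~\ref{lem:jump}. The generalized eigenspaces $X_\rho$ of $\bP$, $\rho\in\Sone$, are mutually $G$-orthogonal, so $\mathrm v(B)\le\sum_\rho\n_+(G|_{X_\rho})\le d$.

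For the converse, given a bounded open interval $\Delta$ of center $\xi_0$ and radius $\theta$, set $\Phi_\Delta(\rho)=\#\{\xi\in\Delta:e^{i\xi}=\rho\}$. Take $\bR=-\theta^2$. The fields $e^{i\xi t}v$, with $v$ an eigenvector of $T$, diagonalize $Q$ with eigenvalues $\xi^2-\theta^2$. It follows that:
\begin{itemize}
\item if $\xi_0\in\pi\Z$, then $\Phi_\Delta$ is realized in rank $1$, with $T=e^{i\xi_0}$;
\item for any $\Delta$, $\Phi_\Delta+\Phi_{-\Delta}$ is realized in rank $2$, with $T$ the rotation by $\xi_0$.
\end{itemize}
The zero function is realized in rank $1$ by $\bR=1$, and Bott functions add under direct sums. So it suffices to realize \eqref{eq:arcs} in rank $\max\{r,1\}$. The case $m=0$ is now clear. Let $m\ge1$.

Suppose that one of the arcs is centered at $\pm1$. We lengthen the corresponding interval by $2\pi m$ at one end. This adds $m$ to the function, and the center stays in $\pi\Z$.

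Suppose that $r>0$ and no arc is centered at $\pm1$. Represent a conjugate pair by $\pm\Delta$, where $\Delta=(a_1,a_2)$ has center in $[0,\pi]$. Then $a_1<\pi$, $a_2>0$, and
\[
1+\Phi_\Delta+\Phi_{-\Delta}=\Phi_{(-a_2,a_2)}+\Phi_{(a_1,2\pi-a_1)},
\]
because the two sides have the same one-sided jumps and the same integral. The intervals on the right are centered in $\pi\Z$, and we add $m-1$ as before.

Finally let $r=0$. In rank $1$, take $T=1$ and $\bR=-m^2\pi^2+\lambda\cos(2\pi mt)$, and set $\rho_0=(-1)^m$. For $\lambda=0$, $Q$ is nondegenerate of index $m$ on $\mathcal F^{-\rho_0}$. On $\mathcal F^{\rho_0}$ it has index $m-1$, and its kernel is spanned by $\cos(m\pi t)$ and $\sin(m\pi t)$. In this basis $\partial_\lambda Q=\operatorname{diag}(\frac14,-\frac14)$. Hence $B(1)=B(-1)=m$ for small $\lambda>0$. If $B$ were not constant, then $\mathrm v(B)=1$, and the single arc in \eqref{eq:arcs} would contain exactly one of the points $\pm1$. So $B\equiv m$.
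\end{proof}

\section{Closed geodesics in stationary manifolds}\label{sec:geo}

\subsection{The index function of a closed geodesic}
Let $(M,\mathfrak g)$ be a semi-Riemannian manifold of index $k$ and dimension $d+k+1$. We call it \emph{stationary} if it carries commuting Killing fields $\mathcal K_1,\dots,\mathcal K_k$ that span a negative definite $k$-plane at every point. Let $\gamma$ be a closed spacelike geodesic of period $1$.

The projections $Y_j$ of the $\mathcal K_j$ onto $\dot\gamma^\perp$ are periodic Jacobi fields. Their Gram matrix is negative definite, and
\[
\mathfrak g(Y_i',Y_j)-\mathfrak g(Y_i,Y_j')=\mathfrak g([\mathcal K_i,\mathcal K_j],\dot\gamma)=0 .
\]
A parallel frame of $\dot\gamma^\perp$ thus turns the Jacobi equation into a system as in Subsection~\ref{sub:data}, with $T$ the holonomy. The results of this subsection and of the next one use only such fields $Y_j$, not the Killing fields.

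We write $\mu(\gamma^N)$, $\Lambda_\gamma$, $\epsilon_\gamma$, $\PP_\gamma$ for the corresponding objects; for $k=1$ they are those of \cite{JLP}. The \emph{nullity} of $\gamma$ is $\nu(\gamma)=\dim\Ker(\PP_\gamma-1)$. By the Killing equation, $w(V)_j$ is the derivative of $\mathfrak g(\dot\gamma,\mathcal K_j)$ in the direction of the variation $V$.

\begin{example}\label{exa:model}
Take a smooth positive system $(T,\bR)$ of rank $d$, with index form $Q$, and smooth real fields $u_1,\dots,u_k\in\mathcal F^1$. We construct a closed geodesic that has this reduced system, with $b=1$ and $\ell_j=Q(\cdot,u_j)$.

On the quotient of $\R\times\R^d$ by $(t+1,y)\sim(t,Ty)$, consider near $y=0$ the Riemannian metric
\[
\mathfrak h=\big(1+\langle\bR(t)y,y\rangle\big)\,\de t^2+|\de y|^2 .
\]
The circle $y=0$ is a closed geodesic with index form $Q$. Extend $\mathfrak h$ from a neighborhood of this circle to the double $S$ of a disc bundle. Set $p_j=-u_j''+\bR u_j$ and $\omega_j=\phi(|y|)\langle y,p_j(t)\rangle\,\de t$. Here $\phi$ is a cutoff equal to $1$ near $0$, with support so small that $\sum\omega_j^2<\mathfrak h$. On $S\times\R^k$ put
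\[
\mathfrak g=\mathfrak h-\sum_j(\de\tau_j-\omega_j)^2,\qquad \mathcal K_j=\partial/\partial\tau_j .
\]
The curve $\gamma$ given by $y=0$, $\tau=0$ is a closed geodesic, because the contribution of the last sum to the action vanishes to second order at $\gamma$. Along $\gamma$ we have $Y_j=\mathcal K_j$ and $\beta=1$. For $V=u+Yf$,
\[
w(V)_j=\langle u,p_j\rangle-f_j',\qquad I(V)=Q(u)-\int_0^1|w(V)|^2\,\de t .
\]
By \eqref{eq:square}, the reduced form of $\gamma$ is $Q$, and $\ell_j(u)=\int_0^1\langle u,p_j\rangle=Q(u,u_j)$. For $k=1$ the slices $S\times\{\tau\}$ are compact spacelike Cauchy surfaces.

Every pair $(\delta^+,\delta^-)$ allowed by \eqref{eq:range} is obtained in this way. Take $\delta^-+\delta^+$ mutually orthogonal eigenfunctions $u_j$ of $Q$ on $\mathcal F^1$, with $Q(u_j)=-1$ for $\delta^-$ of them and $Q(u_j)=2$ for the others. Let the remaining $u_j$ be zero. Then $\Ker\ell$ is the orthogonal complement of their span for both $Q$ and $Q_*$, and $Q_*$ is negative definite on that span.
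\end{example}

We can now prove the main result.

\begin{teo}\label{thm:main}
Let $d,k\ge1$, and let $\gamma$ be a closed spacelike geodesic in a stationary manifold of index $k$ and dimension $d+k+1$. Choose $\sigma\in\Sone$ which is neither a root of unity nor an eigenvalue of $\PP_\gamma$, and define $C_\rho$ and $S^\pm(\rho)$ by \eqref{eq:pencil} and \eqref{eq:S} with $P=\PP_\gamma$.
\begin{enumerate}
\item For $\rho\ne1,\sigma$ we have $\Lambda_\gamma(\rho)=\mu(\gamma)-k+\n_-(C_\rho)-\n_-(C_1)$. For all $N\ge1$,
\[
\mu(\gamma^N)=k+N\big(\mu(\gamma)-k\big)+\sum_{\rho^N=1}\big[\n_-(C_\rho)-\n_-(C_1)\big].
\]
\item $\Lambda_\gamma$ is lower semi-continuous on all of $\Sone$, and
\[
\Lambda_\gamma(\rho^\pm)-\Lambda_\gamma(\rho)=
\begin{cases}S^\pm(\rho)&\text{if }\rho\ne1,\\
S^\pm(1)-k+\epsilon_\gamma&\text{if }\rho=1.\end{cases}
\]
\item If $k=1$, then $\epsilon_\gamma=1$ if and only if $Y$ is not singular and some Jacobi field $Z$ orthogonal to $\dot\gamma$ satisfies \eqref{eq:crit}.
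\end{enumerate}
Moreover, for fixed $d$ and $k$:
\begin{enumerate}\setcounter{enumi}{3}
\item A function $\Lambda$ and an integer $\epsilon$ are equal to $\Lambda_\gamma$ and $\epsilon_\gamma$ for some such $\gamma$ if and only if $\Lambda$ is admissible, $0\le\epsilon\le k$, and
\[
\mathrm v(\Lambda)\le d+\min\big\{\epsilon,\ \Lambda(1^+)-\Lambda(1)\big\}.
\]
\item A sequence $(m_N)_{N\ge1}$ is equal to $(\mu(\gamma^N))_{N\ge1}$ for some such $\gamma$ if and only if
\[
m_N=\delta+\sum_{\rho^N=1}B(\rho)
\]
with $\delta\in\{0,\dots,k\}$, $B$ admissible and $\mathrm v(B)\le d$. Equivalently, for some such $\delta$, $(m_N-\delta)$ is the index sequence of a closed geodesic in a Riemannian manifold of dimension $d+1$.
\end{enumerate}
For $k=1$, the manifolds in \textup{(4)} and \textup{(5)} can be taken globally hyperbolic, with a compact Cauchy surface and a complete timelike Killing field.
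\end{teo}
\begin{proof}
Propositions~\ref{prop:fourier}, \ref{prop:B} and \ref{prop:compare} give, for $\rho\ne1,\sigma$,
\begin{equation}\label{eq:two}
\Lambda_\gamma(\rho)=\Lambda_\gamma(\sigma)-d-k+\n_-(C_\rho),\qquad
\mu(\gamma)=\Lambda_\gamma(\sigma)-d+\n_-(C_1).
\end{equation}
By Proposition~\ref{prop:fourier}, $\mu(\gamma^N)-\mu(\gamma)$ is the sum of $\Lambda_\gamma$ over the $N$-th roots of unity other than $1$. This proves (1). The jumps in (2) follow from (1), from Lemma~\ref{lem:jump} and from $\Lambda_\gamma(1)=\mu(\gamma)-\epsilon_\gamma$; at $\sigma$ both sides vanish, as $X_\sigma=0$. Part (3) is Corollary~\ref{cor:epsilon}.

We have $\Lambda_\gamma=B-\delta^-\mathbf 1_{\{1\}}$, where $B$ is admissible and $\mathrm v(B)\le d$. So $\Lambda_\gamma$ is admissible, which completes (2), and $\mathrm v(\Lambda_\gamma)\le d+\delta^-$. Also $\delta^-\le\epsilon_\gamma\le k$ and $\delta^-\le\Lambda_\gamma(1^+)-\Lambda_\gamma(1)$. Hence the conditions in (4) are necessary. If they hold, set
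\[
\delta^-=\min\{\epsilon,\Lambda(1^+)-\Lambda(1)\},\qquad \delta^+=\epsilon-\delta^-,\qquad
B=\Lambda+\delta^-\mathbf 1_{\{1\}}.
\]
Then $B$ is admissible, $\mathrm v(B)\le d$, and \eqref{eq:range} holds. Proposition~\ref{prop:realB} and Example~\ref{exa:model} provide the geodesic.

Part (5) follows in the same way from Proposition~\ref{prop:fourier}, taking $\delta^+=\delta$ and $\delta^-=0$ in the construction. For its Riemannian form, use Bott's formula \cite{Bott}, Proposition~\ref{prop:realB} and the manifold $(S,\mathfrak h)$ of Example~\ref{exa:model}.
\end{proof}

\begin{rem}
By (1), the sequence $\mu(\gamma^N)$ is determined by $\mu(\gamma)$ and the symplectic conjugacy class of $\PP_\gamma$. This fails for $\epsilon_\gamma$. In Example~\ref{exa:model} let $k=1$, let $Q$ be nondegenerate with positive index on $\mathcal F^1$, and take $Q(u_1)=\frac12$ or $Q(u_1)=-\frac12$. The number $c=1/(Q(u_1)-1)$ of Corollary~\ref{cor:epsilon} is $-2$ or $-\frac23$, so $\epsilon_\gamma$ is $0$ or $1$ respectively. In both cases $\mu(\gamma)=B(1)$, and $\PP_\gamma$ is the direct sum of $\bP$ and of a Jordan block on the span of $Y$ and $Z$. The two blocks are symplectically conjugate, because $c$ has the same sign.
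\end{rem}

\subsection{Optimal iteration inequalities}
Let $\alpha_\gamma=\lim\mu(\gamma^N)/N$ be the mean value of $\Lambda_\gamma$.

\begin{prop}\label{prop:sharp}
For $\gamma$ as in Theorem~\ref{thm:main} and all $N,s\ge1$,
\begin{gather*}
-d\le\mu(\gamma^N)-N\alpha_\gamma<d+k,\qquad
\big|\mu(\gamma^{N+s})-\mu(\gamma^N)-s\,\alpha_\gamma\big|<2d,\\
\mu(\gamma^N)+\nu(\gamma^N)\le N\alpha_\gamma+d+2k .
\end{gather*}
For every $d$ and $k$, none of the constants $-d$, $d+k$, $2d$, $d+2k$ can be improved.
\end{prop}
\begin{proof}
The number of $N$-th roots of unity in an open arc of length $2\pi a$ lies in $[Na-1,Na+1)$. Applying \eqref{eq:arcs} to $B$, we get
\[
-d\le\mu(\gamma^N)-N\alpha_\gamma-\delta^+<d,
\]
which proves the first line. The form $C_1$ has nullity $\nu(\gamma)$ on a space of dimension $2d+2k$. So \eqref{eq:two} gives $\mu(\gamma)+\nu(\gamma)\le\Lambda_\gamma(\sigma)+d+2k$. Average over $\sigma$ and apply the result to $\gamma^N$, for which $\alpha_{\gamma^N}=N\alpha_\gamma$.

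For optimality, take $B=d\,\mathbf 1_{\mathcal A}$, where $\mathcal A$ is centered at $1$ and has length $2\pi a$ with $a$ irrational. Then
\[
\mu(\gamma^N)-N\alpha_\gamma=\delta^++d\big(2\lceil Na/2\rceil-Na-1\big).
\]
This sequence accumulates at every point of $[\delta^+-d,\delta^++d]$, and $\delta^+$ can be $0$ or $k$. For the last constant, take $T=1$, $\bR=-4\pi^2$ and $Q(u_i,u_j)=\delta_{ij}$ in Example~\ref{exa:model}. Then $\alpha_\gamma=2d$, and $Q_*$ has index $d$ and nullity $2d+k$. By Proposition~\ref{prop:deltaplus}, $\mu(\gamma)+\nu(\gamma)=3d+2k$.
\end{proof}

\subsection{Spacetimes with a compact Cauchy surface}
From now on $(M,\mathfrak g)$ is a connected Lorentzian manifold of dimension at least $3$, with a complete timelike Killing field $\mathcal K$ and a compact Cauchy surface. By \cite{CFS} we can write
\begin{equation}\label{eq:standard}
M=S\times\R,\qquad \mathfrak g=\mathfrak h-\psi\,(\de\tau-\omega)^2,\qquad \mathcal K=\partial/\partial\tau .
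\end{equation}
Here $S$ is a closed manifold, carrying a Riemannian metric $\mathfrak h$, a positive function $\psi$ and a $1$-form $\omega$ such that $\mathfrak h-\psi\,\omega^2>0$. Two closed geodesics are \emph{geometrically distinct} if no translation in $\tau$ carries the image of one onto the image of the other.

Let $\mathcal L$ be the Hilbert manifold of $H^1$ loops $x:\R/\Z\to S$. Each $x$ has a closed lift $\gamma$ with $\mathfrak g(\dot\gamma,\mathcal K)$ constant, unique up to translation. The constant is $q(x)=\int_x\omega\big/\int_0^1\psi(x)^{-1}\de t$, and $\int_0^1\mathfrak g(\dot\gamma,\dot\gamma)\,\de t$ equals
\begin{equation}\label{eq:E}
E(x)=\min_{q\in\R}E_q(x),\qquad
E_q(x)=\int_0^1\Big[\mathfrak h(\dot x,\dot x)-2q\,\omega(\dot x)+\frac{q^2}{\psi(x)}\Big]\de t,
\end{equation}
the minimum being attained at $q(x)$. We use the following facts from \cite{BMP}. The functional $E\ge0$ is smooth and satisfies the Palais--Smale condition. Its critical points are the projections of the closed geodesics. The kernel of its Hessian consists of the projections of the periodic Jacobi fields.

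\subsection{Bumpy metrics}
We always have $\nu(\gamma)\ge1$. Call a nonconstant closed geodesic \emph{nondegenerate} if $\nu(\gamma)=1$, that is, if the kernel of the Hessian of $E$ is $\R\dot x$. Call $\mathfrak g$ \emph{bumpy} if all its nonconstant closed geodesics, iterates included, are nondegenerate.

\begin{lem}\label{lem:simple}
If $x$ is a nonconstant prime critical point of $E$, there are an open interval $\Delta\subset\R/\Z$ and an open set $U\subset S$ such that $x|_\Delta$ is an embedding and $x^{-1}(U)=\Delta$.
\end{lem}
\begin{proof}
We have $\mathfrak h(\dot x,\dot x)=E(x)+q(x)^2/\psi$. So $x$ is an immersion, and its speed depends only on the position. Hence, if $x$ is tangent to itself at two parameters $t\ne t'$, then $\dot x(t')=\pm\dot x(t)$. With the plus sign, $\dot\gamma(t)$ and $\dot\gamma(t')$ would differ by a translation, and $x$ would not be prime.

The set of $t$ for which $\dot x(t')=-\dot x(t)$ in $TS$ for some $t'$ is closed. On this set $t'$ is unique, so it depends continuously on $t$. If the set were the whole circle, then $t\mapsto t'$ would be smooth with derivative $-1$. It would have a fixed point, where $\dot x=0$, which is impossible. So on some compact interval no self-intersection of $x$ is tangential, and there are only finitely many of them. Choose a subinterval $\Delta$ whose closure avoids them, and let $U=S\setminus x\big((\R/\Z)\setminus\Delta\big)$.
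\end{proof}

The next proof follows the usual transversality scheme \cite{Abr,Ano,Whi}.

\begin{teo}\label{thm:bumpy}
Let $S$ be a closed manifold with $\dim S\ge2$. The bumpy metrics are residual in the space of metrics \eqref{eq:standard} on $S\times\R$, with the $C^\infty$ topology on $(\mathfrak h,\psi,\omega)$.
\end{teo}
\begin{proof}
The nonconstant prime loops form an open subset of $\mathcal L$. The pairs $(\mathfrak g,x)$ in which such a loop $x$ is critical form a separable metrizable space, so every open cover of a set of pairs has a countable subcover.

Fix a pair $(\mathfrak g_0,x_0)$. Let $\Sigma\subset\mathcal L$ be the hypersurface of loops whose initial point lies in a small hypersurface transverse to $x_0$ at $x_0(0)$. Below, $\mathcal U$ is a small neighborhood of $\mathfrak g_0$, and $\mathcal V$ is a small closed bounded neighborhood of $x_0$ in $\Sigma$. Every loop near $x_0$ has a parameter shift in $\mathcal V$. For a convergent sequence of metrics, any sequence of critical points in $\mathcal V$ has a smoothly convergent subsequence, since the initial data of the geodesics are bounded. This makes the exceptional sets below closed in $\mathcal U$.

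\emph{Step 1: prime geodesics.} Let $V\notin\R\dot x_0$ be in the kernel of the Hessian at $x_0$, and take $\Delta$ and $U$ from Lemma~\ref{lem:simple}. We claim that some variation of the metric changes $\de E(x_0)V$ to first order.

Suppose that $V$ is not tangent to $x_0$ at some point of $\Delta$. Choose a function $\phi$ supported in $U$ and vanishing on $x_0$, such that $\de\phi(V)$ is nonnegative and not identically zero. Varying $\mathfrak h$ in the direction $\phi\mathfrak h$ gives the derivative $\int\de\phi(V)\,\mathfrak h(\dot x_0,\dot x_0)\,\de t>0$.

Suppose instead that $V$ is tangent to $x_0$ on all of $\Delta$. Take a periodic Jacobi field over $V$. Its component along $\dot\gamma$ is constant, and its component $Z$ orthogonal to $\dot\gamma$ has the form $fY$ on $\Delta$. Thus $\de q(V)=w(Z)=-\beta f'$ on $\Delta$. If this constant were zero, $Z$ would be a constant multiple of $Y$ on $\Delta$, hence everywhere, and $V$ would lie in $\R\dot x_0$. So $\de q(V)\ne0$. Vary $\omega$ in a direction $\omega_1$ supported in $U$, with $\int_{x_0}\omega_1\ne0$. By \eqref{eq:E}, the variation of $E(x)$ is $-2q(x)\int_x\omega_1$. Since $\de\omega_1(V,\dot x_0)=0$, its derivative along $V$ is $-2\,\de q(V)\int_{x_0}\omega_1\ne0$. This proves the claim.

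The Hessian of $E|_\Sigma$ is Fredholm of index zero. By the claim, there is a finite dimensional space $W$ of variations of $(\mathfrak h,\psi,\omega)$ such that $(\mathfrak g,x)\mapsto\de(E|_\Sigma)(x)$, read in a chart, has surjective derivative in the directions $W\oplus T\Sigma$ at $(\mathfrak g_0,x_0)$. The same then holds near $\mathcal U\times\mathcal V$. By Sard's theorem, every $\mathfrak g\in\mathcal U$ has arbitrarily small perturbations along $W$ for which all critical points of $E|_\Sigma$ in $\mathcal V$ are nondegenerate. So the metrics in $\mathcal U$ that have a degenerate closed geodesic over a loop of $\mathcal V$ form a nowhere dense set. Taking a countable subcover, we see that for a residual set of metrics all prime closed geodesics are nondegenerate.

\emph{Step 2: iterates.} Now let $x_0$ be nondegenerate, and let $\rho\ne1$ be a root of unity. By the implicit function theorem, each $\mathfrak g\in\mathcal U$ has at most one critical point $x\in\mathcal V$. Suppose that $\rho$ is an eigenvalue of its Poincar\'e map.

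Apply Lemma~\ref{lem:simple} to $x$. Choose $\phi\ge0$ supported in $U$ and vanishing on $x$, whose Hessian is positive definite transversally to $x$ along some subarc. Replace $\mathfrak h$ by $(1+\lambda\phi)\mathfrak h$. The $1$-jet of $\mathfrak g$ along $\gamma$ does not change. So $\gamma$ remains a geodesic, with the same $Y$, $F$ and $w$, and $Q$ becomes $Q+\lambda Q_1$, where
\[
Q_1(u)=\tfrac12\int_0^1\operatorname{Hess}\phi(u,u)\,\mathfrak h(\dot x,\dot x)\,\de t .
\]
No nonzero vector of $F$ lies in the span of $\dot\gamma$ and $\mathcal K$, and no nonzero solution of the reduced system vanishes on an interval. Hence $Q_1$ is positive definite on the kernel of $Q|_{\mathcal F^\rho}$. It follows that $Q+\lambda Q_1$ is nondegenerate on $\mathcal F^\rho$ for small $\lambda>0$. By Corollary~\ref{cor:solutions}, $\rho$ is then no longer an eigenvalue.

The metrics in $\mathcal U$ for which $\rho$ is an eigenvalue are thus nowhere dense. Take a countable subcover again, and let $\rho$ run over the roots of unity different from $1$. Since $\nu(\gamma^N)=\sum_{\rho^N=1}\dim\Ker(\PP_\gamma-\rho)$, the theorem follows.
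\end{proof}

\subsection{Infinite fundamental groups}
Let $\mathcal N(s)\le\infty$ be the number of geometrically distinct prime closed geodesics of length at most $s$. At a critical point, $L=\sqrt E$ is the length, and $L(x^N)=NL(x)$ for every loop. We use the minimax strategy of Bangert and Hingston \cite{BH}. The difference is that $L$ is not subadditive under concatenation, because the pieces may have different values of $q$. Instead we use the identity
\begin{equation}\label{eq:concat}
E_{jq}(x_1*\dots*x_j)=j\big(E_q(x_1)+\dots+E_q(x_j)\big),
\end{equation}
valid for loops with a common base point, each run in time $1/j$.

\begin{teo}\label{thm:BH}
Let $(M,\mathfrak g)$ be a connected Lorentzian manifold of dimension at least $3$, with a complete timelike Killing field, a compact Cauchy surface, and infinite fundamental group.
\begin{enumerate}
\item If $\pi_1(M)$ is virtually abelian, then $\liminf_{s\to\infty}\mathcal N(s)\log s/s>0$.
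\item If $\pi_1(M)$ is residually finite, in particular if $\dim M\le4$, then there are infinitely many geometrically distinct closed geodesics.
\end{enumerate}
\end{teo}
\begin{proof}
We start with (1). Passing to a finite cover multiplies $\mathcal N(s)$ by at most the number of sheets. So we may assume that $\pi_1(S)=\Z^r$, and also that $\mathcal N(s)<\infty$ for all $s$. If $r\ge2$, the minimizers of $E$ in the classes $(1,j,0,\dots,0)$, $j\ge1$, are prime and geometrically distinct. Their lengths are $O(j)$, because $E\le E_0$. This proves the claim when $r\ge2$.

Let $r=1$. Let $\mathcal L_m$ be the component of the loops of degree $m\ge1$, and set $\kappa_m=\min_{\mathcal L_m}L$ and $\kappa=\inf_m\kappa_m/m$. The closed manifold $S$ is not homotopy equivalent to a circle, so there is a least $p\ge2$ with $\pi_p(S)\ne0$. Let $\mathcal E_m$ be the set of maps $\mathbb S^{p-1}\to\mathcal L_m$ that are not null-homotopic, but become null-homotopic after composition with the evaluation $x\mapsto x(0)$.

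By the Hurewicz theorem, $\pi_p(S)$ is the $p$-th homology of the universal cover. It is therefore a nonzero finitely generated module over the Noetherian ring $\Z[\pi_1(S)]=\Z[z^{\pm1}]$. Such a module has a quotient of the form $\Z[z^{\pm1}]/\mathfrak m$ with $\mathfrak m$ maximal, and this quotient is a finite field. Let $e$ be the multiplicative order of $z$ in this field, and let $a\in\pi_p(S)$ have nonzero image. Then $a\notin(1-z^m)\pi_p(S)$ whenever $e$ divides $m$.

In the homotopy sequence of the evaluation fibration of $\mathcal L_m$, the boundary map $\pi_p(S)\to\pi_{p-1}(\Omega S)\cong\pi_p(S)$ is, up to sign, the Whitehead product with $z^m$. Its image is $(1-z^m)\pi_p(S)$. Consequently, if a sphere $\xi$ of based loops represents $a$, and $y$ is a based loop whose degree $m$ is a multiple of $e$, then $\xi*y\in\mathcal E_m$. This holds for any base point. For these $m$, the number
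\[
\lambda_m=\inf_{\zeta\in\mathcal E_m}\ \max L\circ\zeta
\]
is a critical value of $L$ on $\mathcal L_m$. We claim that
\begin{equation}\label{eq:minimax}
\lambda_m>\kappa_m\ge m\kappa,\qquad \lambda_m/m\to\kappa .
\end{equation}

The minimizers in $\mathcal L_m$ form finitely many circles. The evaluation is injective on the fundamental group of each of them, so no element of $\mathcal E_m$ takes values in a tubular neighborhood of these circles. By the Palais--Smale condition, such a neighborhood contains $\mathcal L_m\cap\{L<\kappa_m+\eta\}$ for some $\eta>0$. Thus $\lambda_m>\kappa_m$.

Next fix a loop $y$ of degree $j\ge1$, and loops $y_l$ of degrees $l=0,\dots,j-1$ based at $y(0)$. Write $m=ij+l$. Apply \eqref{eq:E} and \eqref{eq:concat}, with $q=q(y)$, to the concatenation of $\xi*y_l$ with $i$ copies of $y$. We get
\[
\lambda_m^2\le(i+1)\big(iE(y)+K\big),
\]
with $K$ independent of $m$. Hence $\limsup\lambda_m/m\le L(y)/j$. As $y$ is arbitrary, \eqref{eq:minimax} follows.

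Now let $m=eP$ with $P>e$ prime, and let $x^N\in\mathcal L_m$ be a critical point at level $\lambda_m$, with $x$ prime. If $P$ divides $N$, then $\lambda_m/P$ is a critical value of $L$ on $\mathcal L_e$. By \eqref{eq:minimax}, the numbers $\lambda_{eP}/P$ are strictly larger than $e\kappa$ and tend to $e\kappa$. A bounded interval contains only finitely many critical values, so this case occurs for only finitely many $P$. For all other $P$, the number $N$ divides $e$, and $x$ has degree $Pe/N$. These degrees are positive and pairwise different, so the geodesics are geometrically distinct. Their lengths are $O(P)$, and the prime number theorem gives (1).

For (2), suppose that there are only finitely many geometrically distinct closed geodesics. Every nontrivial free homotopy class contains a minimizer of $E$. So $\pi_1(M)$ is the union of the conjugates of finitely many cyclic subgroups. By a theorem of Barnea, Camina, Ershov and Lewis \cite[Theorem 1.1]{BCEL}, an infinite residually finite group with this property is infinite cyclic or infinite dihedral. This contradicts (1). Finally, the fundamental groups of closed surfaces and of closed $3$-manifolds are residually finite, by \cite{Hem} and geometrization.
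\end{proof}

For $\dim M=4$, part (2) extends to stationary spacetimes the theorem of Rademacher and Taimanov \cite{RT} on Riemannian $3$-manifolds with infinite fundamental group.

\section{Final remarks and open questions}\label{sec:final}

Since $1$ is always an eigenvalue of $\PP_\gamma$, hyperbolicity should be understood here as a property of the reduced map $\bP$. If $\bP$ has no eigenvalue on the unit circle, then $B$ is constant and $\mu(\gamma^N)=\delta^++N\alpha_\gamma$. By Example~\ref{exa:model}, there are closed Lorentzian geodesics all of whose iterates have index exactly $1$. This cannot happen in a Riemannian manifold.

For $k\ge2$ we have assumed that the Killing fields commute. Otherwise $\mathcal Y$ need not be isotropic, and the reduction of Section~\ref{sec:red} does not apply as it stands.

Theorem~\ref{thm:BH} says nothing about finite fundamental groups. The theorem of \cite{BMP} covers the simply connected case when the Betti numbers of the free loop space are unbounded, but not spheres. A recent preprint \cite{OAI} obtains infinitely many closed geodesics on every Riemannian sphere. Its argument uses the subadditivity of length under concatenation, which is not available for $L$. We do not know whether the same conclusion holds for all metrics \eqref{eq:standard} on $\mathbb S^3\times\R$. In view of Theorem~\ref{thm:BH} and geometrization, this is the only missing case in dimension four, up to finite covers.

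\end{document}
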